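\documentclass[12pt, onecolumn]{IEEEtran}

\usepackage[T1]{fontenc}
\usepackage{cite}
\usepackage{amsmath,amssymb,amsthm,mathtools,mathrsfs}
\usepackage{enumerate}
\usepackage{longtable}

\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}

\def\PREF{\mathcal{P}}
\def\SS{\mathcal{S}}
\def\CC{\mathcal{C}}
\def\TT{\mathcal{T}}
\def\UU{\mathscr{U}}
\def\mm{\mu_{\min}}
\def\size{\mathrm{size}}
\def\Fdec{\mathscr{F}_{k\text{-}\mathrm{dec}}}
\def\Fext{\mathscr{F}_{\mathrm{ext}}}
\def\Freg{\mathscr{F}_{\mathrm{reg}}}

\begin{document}

\title{The Exact Decay Rate of the Redundancy\\ of $k$-bit Delay Decodable Codes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A $k$-bit delay decodable code is a lossless source code that switches among finitely many code tables and lets the decoder look at most $k$ bits ahead.
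We determine how fast the minimum redundancy $R_k$ of these codes vanishes as $k$ grows.
For every i.i.d.\ source with at least one transcendental probability, and hence for all but countably many sources, we prove $R_k = 2^{-(2+o(1))k}$.
For almost every source with $\sigma$ symbols, we prove the sharper estimate $\log_2 R_k = -2k + O(k^{1/\sigma})$.
In contrast, the redundancy of AIFV-$m$ codes need not vanish as $m$ grows. This disproves a conjecture of Hu, Yamamoto, and Honda.
\end{abstract}

\section{Introduction}
\label{sec:introduction}

A Huffman code \cite{Huffman1952} uses one code table and is decoded without delay.
Its redundancy, the excess of the average codeword length over the entropy, can be reduced by switching among several code tables and letting the decoder read a few bits beyond each codeword.
AIFV (almost instantaneous fixed-to-variable length) codes \cite{Yamamoto2015} do so with two tables and $2$ bits of delay, and AIFV-$m$ codes \cite{Hu2017} with $m$ tables and $m$ bits.

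Hashimoto and Iwata \cite{JSAIT2022, IEICE2023} defined the class of \emph{$k$-bit delay decodable codes}, in which the number of tables is arbitrary and only the delay is limited.
They proved that this class contains nothing better than Huffman codes for $k = 1$ \cite{JSAIT2022} and nothing better than AIFV codes for $k = 2$ \cite{HI2023}.
For larger $k$, the literature \cite{HI2024} bounds the number of tables needed, and \cite{Sugiura2022, Sugiura2023} construct codes and evaluate them numerically.
These works leave open how fast the minimum redundancy $R_k$ tends to zero.

The closest quantitative results are the following.
The worst-case redundancy of AIFV-$m$ codes is $1/m$ for $m \leq 5$ \cite{Hu2017, Fujita2020}, and \cite{Hu2017} conjectures the same for all $m$ when the alphabet is large enough.
The redundancy of arithmetic coding is exponentially small in the register length \cite{Howard1992}.
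However, the register length does not bound the delay, because the output is postponed while the current interval straddles a midpoint \cite{Witten1987}.
For a delay counted in source symbols, Shayevitz, Meron, Feder, and Zamir \cite{Shayevitz2014} proved that the redundancy decays exponentially, with upper and lower bounds on the exponent that do not meet.
For variable-to-variable length codes, \cite{Bugeaud2008} obtains a polynomial decay in the average phrase length by Diophantine approximation.

This paper finds the exact rate: $R_k = 2^{-(2+o(1))k}$ whenever some source probability is transcendental.
Thus, in the long run, each additional bit of delay divides the redundancy by four.

We describe code tables as in \cite{HI2023}.
There, a code table is described by the set of $k$-bit sequences with which its output can begin.
Codewords are rearranged, with their lengths unchanged, until these sets belong to a convenient family, and then one table per set suffices.
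We construct codes for large $k$ directly from a new family, the \emph{solid} sets.
They are not intervals in general, and they have no thin slivers at small scales.
It is well known that rounding probabilities to $k$ bits costs only the square of the rounding error (see, e.g., \cite{Duda2013}).
The difficulty is to get rid of straddling at no greater cost.
We do so by choosing which source words go to each side of a midpoint, so that their total probability fits with $k$ bits of accuracy.

The rest of the paper has three sections.
\begin{itemize}
\item Section \ref{sec:preliminary} recalls the model and restates decodability as a packing condition.
\item Section \ref{sec:main} proves the main theorem and compares it with AIFV-$m$ codes.
\item Section \ref{sec:conclusion} summarizes the results and states what remains open.
\end{itemize}
The proofs of the auxiliary lemmas are collected in the appendix, which ends with a list of notations.

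\section{Preliminaries}
\label{sec:preliminary}

We follow the notation of \cite{HI2023}.
The coding alphabet is $\CC \coloneqq \{0, 1\}$, and the source alphabet is $\SS = \{s_1, \ldots, s_{\sigma}\}$ with $\sigma \geq 2$.
We write $\lambda$ for the empty sequence and $|\pmb{x}|$ for the length of $\pmb{x}$.
The relation $\pmb{x} \preceq \pmb{y}$ (resp.\ $\pmb{x} \prec \pmb{y}$) means that $\pmb{x}$ is a prefix (resp.\ proper prefix) of $\pmb{y}$.

The source is i.i.d.\ with a fixed distribution $\mu$ such that $\mm \coloneqq \min_s \mu(s) > 0$.
For $\pmb{u} = u_1 \ldots u_n \in \SS^{\ast}$, let $\mu(\pmb{u}) \coloneqq \mu(u_1) \cdots \mu(u_n)$.
For a set $\mathcal{W}$ of words, let $\mu(\mathcal{W}) \coloneqq \sum_{\pmb{u} \in \mathcal{W}} \mu(\pmb{u})$.
Logarithms are to base $2$, the entropy is $H(\mu)$, and $k$ is a positive integer.

\subsection{$k$-bit Delay Decodable Code-tuples}

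The three definitions in this subsection are taken from \cite{JSAIT2022, IEICE2023, HI2023}.

\begin{definition}
A \emph{code-tuple} $F$ consists of a non-empty finite index set $[F]$ and, for each $i \in [F]$, a code table $f_i : \SS \to \CC^{\ast}$ and a mapping $\tau_i : \SS \to [F]$.
The output $f_i^{\ast}(\pmb{x})$ and the next index $\tau_i^{\ast}(\pmb{x})$ are given by $f_i^{\ast}(\lambda) = \lambda$, $\tau_i^{\ast}(\lambda) = i$, and
\begin{equation}
f_i^{\ast}(s\pmb{x}) = f_i(s) f^{\ast}_{\tau_i(s)}(\pmb{x}), \qquad \tau_i^{\ast}(s\pmb{x}) = \tau^{\ast}_{\tau_i(s)}(\pmb{x}).
\end{equation}
\end{definition}

\begin{definition}
\label{def:dec}
For $i \in [F]$ and $\pmb{b} \in \CC^{\ast}$, let
\begin{align}
\PREF^k_{F, i} &\coloneqq \{\pmb{c} \in \CC^k : f_i^{\ast}(\pmb{x}) \succeq \pmb{c} \text{ for some } \pmb{x} \in \SS^{\ast}\},\\
\bar{\PREF}^k_{F, i}(\pmb{b}) &\coloneqq \{\pmb{c} \in \CC^k : f_i^{\ast}(s\pmb{x}) \succeq \pmb{b}\pmb{c} \text{ and } f_i(s) \succ \pmb{b} \text{ for some } s \in \SS, \pmb{x} \in \SS^{\ast}\}.
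\end{align}
We call $F$ \emph{$k$-bit delay decodable}, written $F \in \Fdec$, if (i) and (ii) hold for all $i \in [F]$ and $s, s' \in \SS$.
\begin{enumerate}[(i)]
\item $\PREF^k_{F, \tau_i(s)} \cap \bar{\PREF}^k_{F, i}(f_i(s)) = \emptyset$.
\item If $s \neq s'$ and $f_i(s) = f_i(s')$, then $\PREF^k_{F, \tau_i(s)} \cap \PREF^k_{F, \tau_i(s')} = \emptyset$.
\end{enumerate}
We call $F$ \emph{extendable}, written $F \in \Fext$, if $\PREF^1_{F, i} \neq \emptyset$ for all $i \in [F]$.
\end{definition}

\begin{definition}
The indices used by the encoder form a Markov chain, which moves from $i$ to $\tau_i(s)$ with probability $\mu(s)$.
We call $F$ \emph{regular}, written $F \in \Freg$, if this chain has a unique stationary distribution $(\pi_i)_{i \in [F]}$.
The \emph{average codeword length} of such an $F$ is
\begin{equation}
L(F) \coloneqq \sum_{i \in [F]} \pi_i \sum_{s \in \SS} \mu(s) |f_i(s)|.
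\end{equation}
\end{definition}

The quantity studied in this paper is the \emph{minimum redundancy}
\begin{equation}
R_k(\mu) \coloneqq \inf \{L(F) : F \in \Freg \cap \Fext \cap \Fdec\} - H(\mu).
\end{equation}
A Huffman code belongs to this class, so $R_k(\mu) \leq 1$.

\subsection{Frames of Code-tuples}

For $\pmb{b} \in \CC^{\ast}$, let $I(\pmb{b}) \coloneqq [0.\pmb{b},\, 0.\pmb{b} + 2^{-|\pmb{b}|})$, where $0.\pmb{b}$ is read in binary.
We call such an interval a \emph{cell}.
For $X \subseteq [0, 1)$, let $\pmb{b}X$ be the image of $X$ under the increasing affine bijection from $[0, 1)$ to $I(\pmb{b})$.
Let $\nu$ be the Lebesgue measure.
Let $\UU_k$ be the finite family of all non-empty unions of cells of length $2^{-k}$.

\begin{definition}
A \emph{$k$-frame} of $F$ is a family $(X_i)_{i \in [F]}$ of members of $\UU_k$ with the following property: for each $i \in [F]$, the sets $f_i(s) X_{\tau_i(s)}$, $s \in \SS$, are pairwise disjoint subsets of $X_i$.
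\end{definition}

\begin{example}
Let $\SS = \{\mathrm{a}, \mathrm{b}\}$ and $[F] = \{0, 1\}$.
Let $f_0(\mathrm{a}) = \lambda$, $f_0(\mathrm{b}) = 00$, $f_1(\mathrm{a}) = 1$, and $f_1(\mathrm{b}) = 01$.
The next index is $0$ except that $\tau_0(\mathrm{a}) = 1$.
This AIFV code has the $2$-frame $X_0 = [0, 1)$, $X_1 = [1/4, 1)$.
\end{example}

Given a $k$-frame, we put
\begin{equation}
\label{eq:A}
A_i(\pmb{x}) \coloneqq f_i^{\ast}(\pmb{x}) X_{\tau_i^{\ast}(\pmb{x})} \subseteq I(f_i^{\ast}(\pmb{x})).
\end{equation}
For each $\pmb{x}$, the sets $A_i(\pmb{x}s)$, $s \in \SS$, are non-empty disjoint subsets of $A_i(\pmb{x})$.
Hence, for each $t$, the sets $A_i(\pmb{u})$, $\pmb{u} \in \SS^t$, are disjoint subsets of $X_i$.

The next lemma is a form of the decodability rule for ``modes'' in \cite{Sugiura2022}. It is proved in Appendix \ref{app:frame} for completeness.

\begin{lemma}
\label{lem:frame}
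A code-tuple belongs to $\Fext \cap \Fdec$ if and only if it has a $k$-frame.
\end{lemma}

A frame turns the redundancy into an average of divergences.

\begin{lemma}
\label{lem:divergence}
Let $F \in \Freg$ have a $k$-frame, and let $q_i(\pmb{u}) \coloneqq \nu(A_i(\pmb{u}))/\nu(X_i)$.
For every integer $t \geq 1$, we have $\sum_{\pmb{u} \in \SS^t} q_i(\pmb{u}) \leq 1$ for all $i \in [F]$, and
\begin{equation}
\label{eq:divergence}
t(L(F) - H(\mu)) = \sum_{i \in [F]} \pi_i \sum_{\pmb{u} \in \SS^t} \mu(\pmb{u}) \log \frac{\mu(\pmb{u})}{q_i(\pmb{u})}.
\end{equation}
\end{lemma}

\begin{proof}[Proof of Lemma \ref{lem:divergence}]
The first claim follows from the disjointness noted above.
By (\ref{eq:A}),
\begin{equation}
-\log q_i(\pmb{u}) = |f_i^{\ast}(\pmb{u})| + \log \nu(X_i) - \log \nu(X_{\tau_i^{\ast}(\pmb{u})}).
\end{equation}
Take the average with the weights $\pi_i \mu(\pmb{u})$.
By stationarity, the first term gives $tL(F)$ and the other two cancel.
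The average of $\log \mu(\pmb{u})$ is $-tH(\mu)$.
\end{proof}

\section{The Decay Rate of the Redundancy}
\label{sec:main}

Our main result is the following Theorem \ref{thm:main}.
``Almost every'' refers to the Lebesgue measure on the simplex of distributions.

\begin{theorem}
\label{thm:main}
The following statements (i) and (ii) hold.
\begin{enumerate}[(i)]
\item If $\mu(s)$ is transcendental for some $s \in \SS$, then
\begin{equation}
\lim_{k \to \infty} \frac{1}{k} \log \frac{1}{R_k(\mu)} = 2.
\end{equation}
\item For almost every $\mu$, we have $|\log R_k(\mu) + 2k| = O(k^{1/\sigma})$ as $k \to \infty$, where the implied constant depends on $\mu$.
\end{enumerate}
\end{theorem}

Some hypothesis on $\mu$ is necessary, since $R_k(\mu) = 0$ when all probabilities are powers of $2$.

The proof is organized around one quantity, the \emph{resolution} of the source, which Subsection \ref{subsec:resolution} defines and estimates.
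Subsection \ref{subsec:lower} shows that a fine resolution forces rounding errors, which gives the lower bound on $R_k$.
Subsections \ref{subsec:solid} and \ref{subsec:upper} show that a fine resolution also allows us to avoid every larger loss.
Subsection \ref{subsec:proof} combines the two bounds.

\subsection{The Resolution of a Source}
\label{subsec:resolution}

\begin{definition}
For an integer $t \geq 1$, the \emph{resolution} $\delta_t$ is the least number with the following property.
For every $y \in [-1, 1]$, there is $\alpha : \SS^t \to \mathbb{Z}$ such that $|\alpha(\pmb{u})| \leq 2^t$ for all $\pmb{u}$ and
\begin{equation}
\Big| y - \sum_{\pmb{u} \in \SS^t} \alpha(\pmb{u}) \mu(\pmb{u}) \Big| \leq \delta_t.
\end{equation}
\end{definition}

\begin{example}
For $\mu = (1/3, 2/3)$, all these sums are multiples of $3^{-t}$, and so $\delta_t \geq 3^{-t}/2$.
\end{example}

For a transcendental source, the resolution decays faster than every exponential function of $t$.

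\begin{lemma}
\label{lem:resolution}
The following statements (i) and (ii) hold.
\begin{enumerate}[(i)]
\item Let $d \geq 1$. Suppose that some $\mu(s)$ is not a root of any non-zero integer polynomial of degree at most $d$. Then $\liminf_{t \to \infty} t^{-1} \log (1/\delta_t) \geq d$.
\item For almost every $\mu$, there is $c > 0$ such that $\delta_t \leq 2^{-ct^{\sigma}}$ for all large $t$.
\end{enumerate}
\end{lemma}

The proof is in Appendix \ref{app:resolution}.
Part (i) is elementary, and part (ii) uses a theorem of Mikhailov \cite{Mikhailov2007}.

\subsection{The Lower Bound}
\label{subsec:lower}

The measures $\nu(A_i(\pmb{u}))$ have only $k$ significant bits, so their integer combinations lie on a lattice.
We exhibit an integer combination of the probabilities $\mu(\pmb{u})$ that lies far from this lattice.

\begin{lemma}
\label{lem:lower}
If $\delta_t \leq \mm^t 2^{-k-3}$, then $R_k(\mu) \geq t^{-1} \mm^{2t}\, 2^{-2k-2t-7}$.
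\end{lemma}

\begin{proof}[Proof of Lemma \ref{lem:lower}]
Let $F \in \Freg \cap \Fext \cap \Fdec$, and take a $k$-frame by Lemma \ref{lem:frame}.
Choose $i$ for which the inner sum in (\ref{eq:divergence}) is at most $t(L(F) - H(\mu))$.
Complete $q_i$ to a probability distribution by adding one outcome of $\mu$-probability zero.
Pinsker's inequality then gives
\begin{equation}
\label{eq:pinsker}
E \coloneqq \sum_{\pmb{u} \in \SS^t} |\mu(\pmb{u}) - q_i(\pmb{u})| \leq \sqrt{2t(L(F) - H(\mu))}.
\end{equation}
It therefore suffices to prove $E \geq \mm^t 2^{-k-t-3}$.
This is clear if $E > \mm^t/2$.
Hence, we assume $E \leq \mm^t/2$, so that $q_i(\pmb{u}) \geq \mm^t/2$ for all $\pmb{u} \in \SS^t$.

Put $x \coloneqq \nu(X_i)$.
By (\ref{eq:A}), the number $\nu(A_i(\pmb{u})) = xq_i(\pmb{u})$ is an integer multiple of $2^{-|f_i^{\ast}(\pmb{u})|-k}$, and
\begin{equation}
2^{-|f_i^{\ast}(\pmb{u})|-k} \geq 2^{-k} \nu(A_i(\pmb{u})) \geq x \mm^t 2^{-k-1}.
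\end{equation}
Let $\gamma$ be the least power of $2$ that is at least $x \mm^t 2^{-k-1}$, and put $\kappa \coloneqq \gamma/x$.
Then every $q_i(\pmb{u})$ belongs to $\kappa \mathbb{Z}$, and $\mm^t 2^{-k-1} \leq \kappa < 1$.

Since $\delta_t \leq \kappa/4$, there are integers $\alpha(\pmb{u})$ with $|\alpha(\pmb{u})| \leq 2^t$ such that $\sum_{\pmb{u}} \alpha(\pmb{u})\mu(\pmb{u}) \in [\kappa/4, 3\kappa/4]$.
We obtain
\begin{equation}
\frac{\kappa}{4} \overset{(\mathrm{A})}{\leq} \Big| \sum_{\pmb{u}} \alpha(\pmb{u}) \mu(\pmb{u}) - \sum_{\pmb{u}} \alpha(\pmb{u}) q_i(\pmb{u}) \Big| \overset{(\mathrm{B})}{\leq} 2^t E,
\end{equation}
where (A) holds because the second sum belongs to $\kappa\mathbb{Z}$, and (B) holds because $|\alpha(\pmb{u})| \leq 2^t$.
Thus $E \geq \mm^t 2^{-k-t-3}$.
\end{proof}

\subsection{Solid Sets}
\label{subsec:solid}

An encoder can emit a bit only when its current set lies in one half of the current cell.
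If the set has a tiny piece in the other half, then that piece must be either discarded or carried along, and both are costly.
The following condition excludes such pieces.

\begin{definition}
A set $X \subseteq [0, 1)$ is \emph{solid at scale $\Delta$} if, for every cell $D$ that meets $X$ and has length at most $\Delta$, the set $X \cap D$ contains a cell of length $\nu(D)/16$.
\end{definition}

\begin{example}
The interval $[0, 1/2 + 2^{-10})$ is not solid at scale $1$, because it meets $I(1)$ in a piece of length $2^{-10}$.
By the next lemma, some other set of the same measure is solid at scale $1$, and so is its complement.
\end{example}

\begin{lemma}
\label{lem:split}
Let $\phi \in [1/4, 3/4]$ be an integer multiple of $2^{-j}$.
Then $[0, 1)$ has a partition into $Z^+, Z^- \in \UU_j$ with $\nu(Z^+) = \phi$ such that each of $Z^+$ and $Z^-$ is solid at scale $1$ and contains a cell of length $1/8$.
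\end{lemma}

It follows that a solid set can be cut into solid sets of prescribed measures.
The constant $16$ does not deteriorate, so the cutting can be repeated indefinitely.

\begin{lemma}
\label{lem:cut}
Let $D$ be a cell, and let $Y \in \UU_k$ be a subset of $D$ that is solid at scale $\nu(D)$.
Let $z_1, \ldots, z_N$ be integer multiples of $2^{-k}$ with sum $\nu(Y)$.
Let $g$ be a power of $2$ such that $2^{1-k} \leq g \leq \min_i z_i/16$.
Then $Y$ has a partition into $Y^{(1)}, \ldots, Y^{(N)} \in \UU_k$ such that each $Y^{(i)}$ has measure $z_i$ and is solid at scale $g/2$.
\end{lemma}

Lemmas \ref{lem:split} and \ref{lem:cut} are proved in Appendices \ref{app:split} and \ref{app:cut}, respectively.

\subsection{The Upper Bound}
\label{subsec:upper}

The construction has three steps.
\begin{itemize}
\item We parse the source into words of nearly equal probability. These words can be divided into a bounded number of groups with almost exactly prescribed total probabilities (Lemma \ref{lem:group}).
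\item We cut a solid set along cell boundaries, assign one group to each piece, and cut each piece into solid sets, one for each word (Lemma \ref{lem:block}).
\item After rescaling, the new sets are of the same kind as the old one. Using one block of code tables for each such set, we obtain a finite code-tuple (Lemma \ref{lem:upper}).
\end{itemize}

We fix an integer $t \geq 1$ and put
\begin{equation}
\label{eq:parameters}
K \coloneqq \frac{256}{\mm}, \quad
h \coloneqq t + \lceil \log (64K) \rceil, \quad
\omega \coloneqq (\mu(s_1)\mu(s_2))^h, \quad
\rho \coloneqq \mm^t \omega, \quad
\eta \coloneqq \mm \rho.
\end{equation}
Since $\mm^2 \leq \mu(s_1)\mu(s_2) \leq 1/4$ and $2^h \geq 128K$, we have
\begin{equation}
\label{eq:eta}
\mm^{t+1+2h} \leq \eta \leq \omega \leq 4^{-h} \leq 2^{-14} K^{-2}.
\end{equation}

We use the parsing of Tunstall \cite{Tunstall1967}.
Let $\TT^{\circ} \coloneqq \{\pmb{u} \in \SS^{\ast} : \mu(\pmb{u}) > \rho\}$, and let $\TT$ be the set of all words $\pmb{u}s \notin \TT^{\circ}$ with $\pmb{u} \in \TT^{\circ}$ and $s \in \SS$.
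Then $\TT$ is a finite complete prefix-free set, $\TT^{\circ}$ is the set of proper prefixes of its words, and
\begin{equation}
\label{eq:tunstall}
\eta < \mu(\pmb{w}) \leq \rho \quad \text{for all } \pmb{w} \in \TT.
\end{equation}
If $\mu(\pmb{u}) \geq \rho$, then the words of $\TT$ with the prefix $\pmb{u}$ have total probability $\mu(\pmb{u})$.

\begin{lemma}
\label{lem:group}
Assume $\delta_t \leq 2^{-k}$.
Let $y_1, \ldots, y_r$ be numbers greater than $1/(32K)$ with sum $1$.
Then $\TT$ has a partition into $\TT_1, \ldots, \TT_r$ such that $|\mu(\TT_j) - y_j| \leq 32K \cdot 2^{-k}$ for all $j$.
\end{lemma}

\begin{proof}[Proof of Lemma \ref{lem:group}]
Let $\mathcal{V} \coloneqq \{s_1s_2, s_2s_1\}^h$.
This set consists of $2^h$ words, each of probability $\omega$, and so
\begin{equation}
2^t \omega \leq \mu(\mathcal{V}) \leq 2^{-h} < \min_j y_j.
\end{equation}
Since $r < 32K$ and $2^h \geq 32K \cdot 2^{t+1}$, we can choose disjoint subsets $\mathcal{V}_1, \ldots, \mathcal{V}_{r-1}$ of $\mathcal{V}$, each with $2^{t+1}$ words.
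Call a word of $\TT$ \emph{free} if it has no prefix in $\mathcal{V}$.
The free words have total probability $1 - \mu(\mathcal{V}) > y_1 + \cdots + y_{r-1}$.
We build $\TT_j$ for $j = 1, \ldots, r-1$ in two stages.

(Coarse stage):
Put unused free words into $\TT_j$ one at a time, and stop just before their total probability would exceed $y_j - 2^t\omega$.
The free words do not run out.
By (\ref{eq:tunstall}) and $\rho \leq \omega$, the probability still missing from $y_j$ equals $\omega(2^t + y)$ for some $y \in [0, 1]$.

(Fine stage):
Choose $\alpha : \SS^t \to \mathbb{Z}$ that approximates this $y$ as in the definition of $\delta_t$.
For each $\pmb{u} \in \SS^t$, select $2^t + \alpha(\pmb{u})$ words $\pmb{v}$ from $\mathcal{V}_j$, which is possible because $0 \leq 2^t + \alpha(\pmb{u}) \leq 2^{t+1}$.
For each selected $\pmb{v}$, put into $\TT_j$ all words of $\TT$ with the prefix $\pmb{v}\pmb{u}$.
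Since $\mu(\pmb{v}\pmb{u}) \geq \rho$, this stage adds the probability
\begin{equation}
\sum_{\pmb{u} \in \SS^t} (2^t + \alpha(\pmb{u}))\, \omega \mu(\pmb{u}) = \omega \Big( 2^t + \sum_{\pmb{u} \in \SS^t} \alpha(\pmb{u}) \mu(\pmb{u}) \Big).
\end{equation}
Hence $|\mu(\TT_j) - y_j| \leq \omega \delta_t \leq 2^{-k}$.

The sets $\TT_1, \ldots, \TT_{r-1}$ are disjoint.
The remaining words form $\TT_r$, whose error is at most $(r-1)2^{-k}$.
\end{proof}

We now define the family of sets that is preserved by the construction.

\begin{definition}
A set $X \in \UU_k$ is \emph{admissible} if $\nu(X) \geq \eta$ and $X$ is solid at scale $\nu(X)/K$.
\end{definition}

The interval $[0, 1)$ is admissible.

\begin{lemma}
\label{lem:block}
Assume $\delta_t \leq 2^{-k} \leq \eta^3$.
Every admissible set $X$ has a partition into sets $X_{\pmb{w}} \in \UU_k$, $\pmb{w} \in \TT$, with the following properties (i) and (ii).
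\begin{enumerate}[(i)]
\item $X_{\pmb{w}} = \pmb{b}_{\pmb{w}} X'_{\pmb{w}}$ for some $\pmb{b}_{\pmb{w}} \in \CC^{\ast}$ and some admissible set $X'_{\pmb{w}}$.
\item $\displaystyle \sum_{\pmb{w} \in \TT} \mu(\pmb{w}) \log \frac{\mu(\pmb{w}) \nu(X)}{\nu(X_{\pmb{w}})} \leq 6 \eta^{-4} 2^{-2k}$.
\end{enumerate}
\end{lemma}

\begin{proof}[Proof of Lemma \ref{lem:block}]
Put $x \coloneqq \nu(X) \geq \eta$.

(Choice of the groups):
Let $\Delta$ be the largest power of $2$ not exceeding $x/K$.
Then $\Delta > \eta/(2K) \geq 2^{-k}$ by (\ref{eq:eta}).
Let $D_1, \ldots, D_r$ be the cells of length $\Delta$ that meet $X$, and put $Y_j \coloneqq X \cap D_j$.
Each $Y_j$ belongs to $\UU_k$ and is solid at scale $\Delta$.
In particular,
\begin{equation}
y_j \coloneqq \frac{\nu(Y_j)}{x} \geq \frac{\Delta}{16x} > \frac{1}{32K}.
\end{equation}
Take the partition $\TT_1, \ldots, \TT_r$ from Lemma \ref{lem:group}.
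By (\ref{eq:eta}) and $2^{-k} \leq \eta$, we have $32K \cdot 2^{-k} \leq 1/(64K)$.
Thus $\mu(\TT_j) \geq 1/(64K)$, and
\begin{equation}
\label{eq:ratio}
\Big| \frac{y_j}{\mu(\TT_j)} - 1 \Big| \leq 2^{11} K^2 2^{-k} \leq \eta^{-2} 2^{-k}.
\end{equation}

(Choice of the measures):
The numbers $xy_j \mu(\pmb{w})/\mu(\TT_j)$, $\pmb{w} \in \TT_j$, add up to $\nu(Y_j)$, which is a multiple of $2^{-k}$.
Round their partial sums down to multiples of $2^{-k}$, and let $z_{\pmb{w}}$ be the successive differences.
This changes each number by less than $2^{-k}$ and preserves the total.
Write $z_{\pmb{w}} = x\mu(\pmb{w})(1 + \varepsilon_{\pmb{w}})$.
We have
\begin{equation}
\label{eq:error}
|\varepsilon_{\pmb{w}}| \overset{(\mathrm{A})}{\leq} \eta^{-2}2^{-k} + \frac{2^{-k}}{x\mu(\pmb{w})} \overset{(\mathrm{B})}{\leq} 2\eta^{-2} 2^{-k} \overset{(\mathrm{C})}{\leq} \frac{1}{2},
\end{equation}
where (A) uses (\ref{eq:ratio}), (B) uses $x \geq \eta$ and (\ref{eq:tunstall}), and (C) uses $2^{-k} \leq \eta^3$ and (\ref{eq:eta}).
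Consequently,
\begin{equation}
\label{eq:z}
\eta x/2 \leq z_{\pmb{w}} \leq 2\rho x.
\end{equation}

(Choice of the sets):
Let $g$ be the largest power of $2$ not exceeding $\eta x/32$.
Then $g \leq z_{\pmb{w}}/16$ by (\ref{eq:z}), and $g > \eta^2/64 \geq 2^{1-k}$.
By Lemma \ref{lem:cut}, each $Y_j$ has a partition into sets $X_{\pmb{w}} \in \UU_k$, $\pmb{w} \in \TT_j$, that have measures $z_{\pmb{w}}$ and are solid at scale $g/2$.

(Proof of (i)):
For $\pmb{w} \in \TT_j$, define $\pmb{b}_{\pmb{w}}$ by $I(\pmb{b}_{\pmb{w}}) = D_j$, and define $X'_{\pmb{w}}$ by $X_{\pmb{w}} = \pmb{b}_{\pmb{w}} X'_{\pmb{w}}$.
The set $X'_{\pmb{w}}$ is a union of cells of length $2^{-k}/\Delta$, and hence belongs to $\UU_k$.
Its measure is $z_{\pmb{w}}/\Delta \geq \eta K/2 \geq \eta$.
It is solid at scale $g/(2\Delta)$, and this scale is large enough because
\begin{equation}
\frac{g}{2\Delta} > \frac{\mm \rho x}{128\Delta} \geq \frac{\mm z_{\pmb{w}}}{256\Delta} = \frac{\nu(X'_{\pmb{w}})}{K}
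\end{equation}
by (\ref{eq:z}).
Therefore, $X'_{\pmb{w}}$ is admissible.

(Proof of (ii)):
Since the $z_{\pmb{w}}$ add up to $x$, we have $\sum_{\pmb{w}} \mu(\pmb{w}) \varepsilon_{\pmb{w}} = 0$.
Also, $-\ln(1+\varepsilon) \leq -\varepsilon + \varepsilon^2$ for $|\varepsilon| \leq 1/2$.
Hence, by (\ref{eq:error}), the sum in (ii) is
\begin{equation}
-\sum_{\pmb{w}} \mu(\pmb{w}) \log (1 + \varepsilon_{\pmb{w}}) \leq \frac{1}{\ln 2} \max_{\pmb{w}} \varepsilon_{\pmb{w}}^2 \leq 6\eta^{-4} 2^{-2k}. \qedhere
\end{equation}
\end{proof}

\begin{lemma}
\label{lem:upper}
If $\delta_t \leq 2^{-k}$, then $R_k(\mu) \leq \eta^{-6} 2^{-2k}$.
\end{lemma}

\begin{proof}[Proof of Lemma \ref{lem:upper}]
If $2^{-k} > \eta^3$, the claim follows from $R_k(\mu) \leq 1$.
Otherwise, fix a partition as in Lemma \ref{lem:block} for each of the finitely many admissible sets $X$.
For $\pmb{u} \in \TT^{\circ}$, let $X_{\pmb{u}} \in \UU_k$ be the union of the sets $X_{\pmb{w}}$ over all $\pmb{w} \in \TT$ with $\pmb{w} \succ \pmb{u}$.
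In particular, $X_{\lambda} = X$.

We define a code-tuple whose indices are the pairs $i = (X, \pmb{u})$, where $X$ is admissible and $\pmb{u} \in \TT^{\circ}$:
\begin{equation}
(f_i(s), \tau_i(s)) \coloneqq
\begin{cases}
(\lambda, (X, \pmb{u}s)) & \text{if } \pmb{u}s \in \TT^{\circ},\\
(\pmb{b}_{\pmb{u}s}, (X'_{\pmb{u}s}, \lambda)) & \text{if } \pmb{u}s \in \TT.
\end{cases}
\end{equation}
Assign the set $X_{\pmb{u}}$ to the index $i = (X, \pmb{u})$.
In both cases, $A_i(s) = X_{\pmb{u}s}$, and these sets partition $X_{\pmb{u}}$.
Thus the assignment is a $k$-frame.

Let $F$ be the restriction of this code-tuple to a minimal non-empty set of indices that is closed under all $\tau_i$.
Its Markov chain is irreducible, so $F \in \Freg$.
Also, $F \in \Fext \cap \Fdec$ by Lemma \ref{lem:frame}.

An index $(X, \pmb{u}s)$ can be entered only from $(X, \pmb{u})$, by the symbol $s$.
Hence, for each $X$, the set $[F]$ contains all or none of the indices $(X, \pmb{u})$, and $\pi_{(X, \pmb{u})} = \pi_{(X, \lambda)}\, \mu(\pmb{u})$.
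Summing over the sets $X$ that occur, we obtain
\begin{align}
L(F) - H(\mu)
&\overset{(\mathrm{A})}{=} \sum_X \pi_{(X, \lambda)} \sum_{\pmb{u} \in \TT^{\circ}} \sum_{s \in \SS} \mu(\pmb{u}s) \log \frac{\mu(s)\nu(X_{\pmb{u}})}{\nu(X_{\pmb{u}s})}\\
&\overset{(\mathrm{B})}{=} \sum_X \pi_{(X, \lambda)} \sum_{\pmb{w} \in \TT} \mu(\pmb{w}) \log \frac{\mu(\pmb{w})\nu(X)}{\nu(X_{\pmb{w}})}
\overset{(\mathrm{C})}{\leq} 6\eta^{-4}2^{-2k}.
\end{align}
Here, (A) is Lemma \ref{lem:divergence} for words of length $1$.
For (B), write $\mu(\pmb{u}s)$ as the sum of $\mu(\pmb{w})$ over $\pmb{w} \in \TT$ with $\pmb{w} \succeq \pmb{u}s$, and telescope along each $\pmb{w}$.
Finally, (C) is Lemma \ref{lem:block} (ii).
Since $6 \leq \eta^{-2}$, the claim follows.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}
\label{subsec:proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Put $\beta \coloneqq \log(1/\mm)$.
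By (\ref{eq:parameters}) and (\ref{eq:eta}), $\log(1/\eta)$ is at most $t$ times a constant depending only on $\mm$.
Hence, by Lemmas \ref{lem:lower} and \ref{lem:upper}, there is a constant $C_0$, depending only on $\mm$, such that for all $k, t \geq 1$,
\begin{equation}
\label{eq:both}
\delta_t \leq 2^{-k - \beta t - 3} \implies |\log R_k(\mu) + 2k| \leq C_0 t.
\end{equation}

(Proof of (i)):
Let $d > \beta$ be an integer satisfying the hypothesis of Lemma \ref{lem:resolution} (i), and let $\beta < \theta < d$.
Then $\delta_t \leq 2^{-\theta t}$ for all large $t$.
Thus, for all large $k$, the choice $t = \lceil (k+3)/(\theta - \beta) \rceil$ satisfies the hypothesis of (\ref{eq:both}).
Letting $k \to \infty$ and then $\theta \to d$, we obtain
\begin{equation}
\label{eq:degree}
\limsup_{k \to \infty} \Big| \frac{1}{k} \log \frac{1}{R_k(\mu)} - 2 \Big| \leq \frac{C_0}{d - \beta}.
\end{equation}
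If some $\mu(s)$ is transcendental, then $d$ can be arbitrarily large.

(Proof of (ii)):
Take $c$ from Lemma \ref{lem:resolution} (ii), and put $t = \lceil (2k/c)^{1/\sigma} \rceil$.
Since $\sigma \geq 2$, we have $\delta_t \leq 2^{-2k} \leq 2^{-k-\beta t-3}$ for all large $k$.
Now (\ref{eq:both}) gives the claim.
\end{proof}

\begin{remark}
The bound (\ref{eq:degree}) also applies to algebraic sources.
With $\mm$ bounded away from zero, the upper and lower decay rates both approach $2$ as the degree of some probability grows.
\end{remark}

\subsection{Comparison with AIFV-$m$ Codes}

AIFV codes are optimal for $k = 2$ \cite{HI2023}, so one may ask how close AIFV-$m$ codes come to Theorem \ref{thm:main}.
They can stay a constant away from the entropy.

\begin{theorem}
\label{thm:aifv}
Let $\sigma = 11 \cdot 2^j$ for an integer $j \geq 0$.
There is a neighborhood of the uniform distribution in which, for every $m$, every binary AIFV-$m$ code has redundancy greater than $0.085$.
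\end{theorem}

\begin{proof}[Proof of Theorem \ref{thm:aifv}]
We use only the following property of each table of an AIFV-$m$ code, which is immediate from the definition of master nodes in \cite{Hu2017}.
The codewords are distinct, and every codeword that properly extends a codeword $\pmb{b}$ begins with $\pmb{b}00$.

Suppose that a codeword $\pmb{b}$ is a proper prefix of another one.
Replace $\pmb{b}$ by $\pmb{b}1$, and replace every codeword of the form $\pmb{b}00\pmb{v}$ by $\pmb{b}0\pmb{v}$.
This preserves the property and does not increase the sum of the lengths.
It also decreases the number of codewords that are proper prefixes of others.
By repetition, we reach a prefix code.

A Huffman code for the uniform distribution has $5 \cdot 2^j$ codewords of length $j+3$ and $6 \cdot 2^j$ codewords of length $j+4$.
Hence, the lengths in every table add up to at least $\sigma(j + 39/11)$, and the redundancy is at least
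\begin{equation}
\sigma \mm (j + 39/11) - \log \sigma.
\end{equation}
This bound is continuous in $\mu$ and independent of $m$.
At the uniform distribution it equals $39/11 - \log 11 > 0.086$.
\end{proof}

The value $0.086$ is familiar from Gallager's analysis of Huffman codes \cite{Gallager1978}.
Since $0.085 > 1/12$ and $j$ is arbitrary, the conjecture of \cite{Hu2017} that the worst-case redundancy is $1/m$ fails for every $m \geq 12$, however large the alphabet is required to be.

\section{Conclusion}
\label{sec:conclusion}

We proved that the minimum redundancy of $k$-bit delay decodable codes is $2^{-(2+o(1))k}$ for every source with a transcendental probability.
For almost every source, the error in the exponent is $O(k^{1/\sigma})$.
Both bounds came from the resolution $\delta_t$, and the codes were built by keeping the set of possible next $k$ bits within the family of admissible sets.
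We also showed that the redundancy of AIFV-$m$ codes need not tend to zero.

Our results do not determine the rate for the countably many non-dyadic sources whose probabilities are all algebraic.
We also do not know whether the term $O(k^{1/\sigma})$ is sharp, and we have made no attempt to keep the number of code tables small.

\appendix

\subsection{Proof of Lemma \ref{lem:frame}}
\label{app:frame}

\begin{proof}[Proof of Lemma \ref{lem:frame}]
($\implies$):
Let $X_i$ be the union of the cells $I(\pmb{c})$ with $\pmb{c} \in \PREF^k_{F, i}$.
Since $F$ is extendable, the output can be prolonged by at least one bit from every index.
Hence $X_i \neq \emptyset$.

If $\pmb{c} \in \PREF^k_{F, \tau_i(s)}$, then $f_i(s)\pmb{c}$ is a prefix of an output from $i$.
Its first $k$ bits belong to $\PREF^k_{F, i}$, and so $I(f_i(s)\pmb{c}) \subseteq X_i$.
This shows $f_i(s)X_{\tau_i(s)} \subseteq X_i$.

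Suppose that $f_i(s)X_{\tau_i(s)}$ meets $f_i(s')X_{\tau_i(s')}$, where $s \neq s'$ and $|f_i(s)| \leq |f_i(s')|$.
Then $f_i(s)\pmb{c} \preceq f_i(s')\pmb{c}'$ for some $\pmb{c} \in \PREF^k_{F, \tau_i(s)}$ and $\pmb{c}' \in \PREF^k_{F, \tau_i(s')}$.
If $f_i(s) = f_i(s')$, then $\pmb{c} = \pmb{c}'$, contrary to Definition \ref{def:dec} (ii).
Otherwise $f_i(s) \prec f_i(s')$ and $\pmb{c} \in \bar{\PREF}^k_{F, i}(f_i(s))$, contrary to Definition \ref{def:dec} (i).

($\impliedby$):
If $\pmb{c} \in \PREF^k_{F, i}$, then $I(\pmb{c})$ contains some $A_i(\pmb{x})$.
Thus $I(\pmb{c})$ meets $X_i$, and $I(\pmb{c}) \subseteq X_i$ because $X_i \in \UU_k$.
Consequently,
\begin{equation}
\label{eq:inside}
I(f_i(s)\pmb{c}) \subseteq A_i(s) \quad \text{for all } \pmb{c} \in \PREF^k_{F, \tau_i(s)}.
\end{equation}
Since the sets $A_i(s)$ are disjoint, Definition \ref{def:dec} (ii) holds.

If $\pmb{c} \in \bar{\PREF}^k_{F, i}(f_i(s))$, then $I(f_i(s)\pmb{c})$ contains $A_i(s'\pmb{x}) \subseteq A_i(s')$ for some $s' \neq s$ and some $\pmb{x}$.
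By (\ref{eq:inside}), $\pmb{c} \notin \PREF^k_{F, \tau_i(s)}$.
This proves Definition \ref{def:dec} (i).

Finally, suppose that all outputs from some index $i$ are empty.
Then the sets $A_i(\pmb{u})$, $\pmb{u} \in \SS^{k+1}$, are more than $2^k$ disjoint members of $\UU_k$, which is impossible.
Hence $F \in \Fext$.
\end{proof}

\subsection{Proof of Lemma \ref{lem:resolution}}
\label{app:resolution}

We use Dirichlet's box principle to find polynomials with small non-zero values, and multiply them to reach every scale.
We consider polynomials $P$ with integer coefficients in $\sigma$ variables, and write $P(\mu)$ for the value at $(\mu(s_1), \ldots, \mu(s_{\sigma}))$.
For $P \neq 0$, let $\|P\|$ be the sum of the absolute values of the coefficients, and put
\begin{equation}
\size(P) \coloneqq \deg P + \log \|P\|.
\end{equation}
Then $\size(PQ) \leq \size(P) + \size(Q)$.

\begin{lemma}
\label{lem:scales}
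Suppose that, for each $j = 0, 1, \ldots, J-1$, there is a polynomial $P_j$ with $\size(P_j) \leq B$ and $2^{-j-1} < P_j(\mu) \leq 2^{-j}$.
Then $\delta_t \leq 2^{-J}$ for every positive integer $t \geq B + \log J$.
\end{lemma}

\begin{proof}[Proof of Lemma \ref{lem:scales}]
If $|y| \leq 2^{-j}$, then one of $y$ and $y \pm P_j(\mu)$ has absolute value at most $2^{-j-1}$.
Hence, every $y \in [-1, 1]$ is within $2^{-J}$ of $P(\mu)$ for some $P = \sum_j e_j P_j$ with $e_j \in \{-1, 0, 1\}$.
This $P$ has degree at most $t$, and $\|P\| \leq J2^B \leq 2^t$.

The value at $\mu$ of a monomial of degree $n \leq t$ equals $\mu(\pmb{v})$ for some $\pmb{v} \in \SS^n$.
This in turn is the sum of $\mu(\pmb{u})$ over all $\pmb{u} \in \SS^t$ with $\pmb{u} \succeq \pmb{v}$.
Therefore, $P(\mu) = \sum_{\pmb{u} \in \SS^t} \alpha(\pmb{u})\mu(\pmb{u})$ with integers $\alpha(\pmb{u})$ satisfying $|\alpha(\pmb{u})| \leq \|P\|$.
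\end{proof}

The following result is used only for part (ii).
It is stated in \cite{Mikhailov2007} with the degree plus the natural logarithm of the largest absolute value of a coefficient, which is at most $\size(P)$.

\begin{lemma}[\cite{Mikhailov2007}]
\label{lem:mikhailov}
Let $n \geq 1$.
For almost every $\pmb{\xi} \in \mathbb{R}^n$, there is $C > 0$ such that every non-zero integer polynomial $P$ in $n$ variables satisfies $\log |P(\pmb{\xi})| \geq -C\, \size(P)^{n+1}$.
\end{lemma}

\begin{proof}[Proof of Lemma \ref{lem:resolution}]
(Proof of (i)):
Let $n$ be a large integer.
Consider the polynomials in the single variable $\mu(s)$ with degree at most $d$ and coefficients in $\{0, 1, \ldots, 2^n\}$.
They take more than $2^{n(d+1)}$ distinct values in $[0, (d+1)2^n]$.
The difference of two of them is a polynomial $P$ with
\begin{equation}
\label{eq:box}
0 < v \coloneqq P(\mu) \leq (d+1)2^{-nd} < 1, \qquad \size(P) \leq n + d + \log(d+1).
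\end{equation}

For $j \geq 0$, let $e$ be the least non-negative integer with $v^e \leq 2^{-j}$.
Then $v^e > v2^{-j}$ and $e \leq j/\log(1/v) + 1$.
Multiplying $P^e$ by a power of $2$ between $1$ and $1/v$, we obtain $P_j$ with $2^{-j-1} < P_j(\mu) \leq 2^{-j}$ and
\begin{equation}
\size(P_j) \leq j\, \frac{\size(P)}{\log(1/v)} + \size(P) + \log(1/v).
\end{equation}
The last two terms do not depend on $j$.
Hence, Lemma \ref{lem:scales} gives
\begin{equation}
\liminf_{t \to \infty} \frac{\log(1/\delta_t)}{t} \geq \frac{\log(1/v)}{\size(P)} \geq \frac{nd - \log(d+1)}{n + d + \log(d+1)}.
\end{equation}
The right hand side tends to $d$ as $n \to \infty$.

(Proof of (ii)):
Assume that $(\mu(s_1), \ldots, \mu(s_{\sigma-1}))$ satisfies the conclusion of Lemma \ref{lem:mikhailov}.
All constants below may depend on $\mu$.

Consider the polynomials in these $\sigma - 1$ variables with all exponents less than $d$ and coefficients in $\{0, 1, \ldots, 2^d\}$.
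There are more than $2^{d^{\sigma}}$ of them, and their values lie in $[0, d^{\sigma-1}2^d]$.
Subtract two of them whose values are closest, and apply Lemma \ref{lem:mikhailov} to the difference.
This gives constants $d_0, C_1 \geq 1$ and, for every integer $d \geq d_0$, a polynomial $Q_d$ with
\begin{equation}
\label{eq:Q}
\size(Q_d) = O(d), \qquad 2^{-C_1 d^{\sigma}} \leq |Q_d(\mu)| \leq 2^{-d^{\sigma}/2}.
\end{equation}
We take $d_0$ to be an integer and put $C_2 \coloneqq C_1 d_0^{\sigma}$.

Given $j \geq 0$, start with $a_1 \coloneqq j + C_2$.
As long as $a_l \geq C_2$, put
\begin{equation}
d_l \coloneqq \lfloor (a_l/C_1)^{1/\sigma} \rfloor \geq d_0, \qquad a_{l+1} \coloneqq a_l + \log |Q_{d_l}(\mu)|.
\end{equation}
By (\ref{eq:Q}), we have $0 \leq a_{l+1} \leq (1 - 2^{-\sigma-1}/C_1)\, a_l$.
Hence, the process stops at a value in $[0, C_2)$, and $\sum_l d_l = O((j+1)^{1/\sigma})$ as a geometric sum.

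The product of the $Q_{d_l}$ has size $O((j+1)^{1/\sigma})$, and its absolute value at $\mu$ lies in $[2^{-j-C_2}, 2^{-j})$.
Multiplying it by a sign and by a power of $2$ between $1$ and $2^{C_2}$, we obtain $P_j$ with $2^{-j-1} < P_j(\mu) \leq 2^{-j}$.
By Lemma \ref{lem:scales}, there is a constant $C_3$ such that $\delta_t \leq 2^{-J}$ whenever $t \geq C_3 J^{1/\sigma}$.
This proves (ii).
\end{proof}

\subsection{Proof of Lemma \ref{lem:split}}
\label{app:split}

\begin{proof}[Proof of Lemma \ref{lem:split}]
We use induction on $j$.
Note that every union of cells of length $1/8$ is solid at scale $1$.
\begin{itemize}
\item The case where $8\phi$ is an integer, which includes $j \leq 3$:
The sets $Z^+ = [0, \phi)$ and $Z^- = [\phi, 1)$ have the required properties.

\item The case where $8\phi$ is not an integer:
Then $j \geq 4$.
Put $n \coloneqq \lfloor 8\phi - 1/2 \rfloor \in \{1, \ldots, 5\}$ and $\phi' \coloneqq 4\phi - n/2$.
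The number $\phi'$ lies in $[1/4, 3/4)$ and is a multiple of $2^{-(j-2)}$.
Let $W^+, W^-$ be the partition for $\phi'$ given by the induction hypothesis, and put
\begin{equation}
Z^+ \coloneqq [0, n/8) \cup 11W^+, \qquad Z^- \coloneqq [n/8, 3/4) \cup 11W^-,
\end{equation}
where $11$ is the two-bit sequence, so that $I(11) = [3/4, 1)$.
These sets belong to $\UU_j$, and $\nu(Z^+) = n/8 + \phi'/4 = \phi$.
They contain the cells $[0, 1/8)$ and $[5/8, 3/4)$, respectively.

It remains to check solidity for each cell $D$.
If $D \subseteq I(11)$, we use the induction hypothesis.
If $D$ is disjoint from $I(11)$, we use that both sets are unions of cells of length $1/8$ outside $I(11)$.
If $D = I(1)$, we use that each of $11W^+$ and $11W^-$ contains a cell of length $1/32$.
If $D = [0, 1)$, the two cells of length $1/8$ named above suffice. \qedhere
\end{itemize}
\end{proof}

\subsection{Proof of Lemma \ref{lem:cut}}
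\label{app:cut}

\begin{proof}[Proof of Lemma \ref{lem:cut}]
Since $Y$ is solid at scale $\nu(D)$, it contains a cell of length $\nu(D)/16$.
Also, $16gN \leq \nu(Y) \leq \nu(D)$.
Hence, $Y$ contains $N-1$ disjoint cells $G_1, \ldots, G_{N-1}$ of length $g$.

Divide the rest of $Y$ into \emph{chunks}, namely the non-empty sets $Y \cap E$, where $E$ is a cell of length $g/2$ disjoint from all $G_i$.
Every chunk belongs to $\UU_k$.
List the chunks in any order, and let $c_n$ be the total measure of the first $n$ chunks.
The sequence $c_n$ increases from $0$ to $\nu(Y) - (N-1)g$ in steps of at most $g/2$.

For $1 \leq i \leq N-1$, put $a_i \coloneqq z_1 + \cdots + z_i - (i-1)g$.
Since every $z_i$ is at least $16g$, the intervals $[a_i - 3g/4,\, a_i - g/4]$ are disjoint, increase with $i$, and lie in $[0, \nu(Y) - (N-1)g]$.
Each has length $g/2$, so it contains some $c_{n_i}$.
Thus $n_1 < \cdots < n_{N-1}$, and
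\begin{equation}
\phi_i \coloneqq (a_i - c_{n_i})/g \in [1/4, 3/4]
\end{equation}
is a multiple of $2^{-k}/g$.
Applying Lemma \ref{lem:split} and rescaling, we split $G_i$ into $G_i^+, G_i^- \in \UU_k$, both solid at scale $g$, with $\nu(G_i^+) = \phi_i g$.

Let $n_0 \coloneqq 0$, let $n_N$ be the number of chunks, and let $G_0^- = G_N^+ = \emptyset$.
Define $Y^{(i)}$ as the union of $G_{i-1}^-$, $G_i^+$, and the chunks numbered $n_{i-1}+1, \ldots, n_i$.
These sets partition $Y$.
For $i < N$, the union of the first $i$ of them has measure $c_{n_i} + (i-1)g + \phi_i g = z_1 + \cdots + z_i$.
Hence $\nu(Y^{(i)}) = z_i$ for all $i$.

Finally, consider a cell of length at most $g/2$ that meets $Y^{(i)}$.
It lies in $G_{i-1}$, in $G_i$, or in the cell $E$ of a chunk of $Y^{(i)}$.
There, $Y^{(i)}$ coincides with $G_{i-1}^-$, $G_i^+$, or $Y$, respectively, and each of these sets is solid at scale $g/2$.
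\end{proof}

\subsection{List of Notations}

\begin{longtable}{cp{13cm}}
$A_i(\pmb{x})$ & the set assigned to $\pmb{x}$ by a frame, see (\ref{eq:A}).\\
$\pmb{b}X$ & the copy of $X$ scaled into the cell $I(\pmb{b})$.\\
$I(\pmb{b})$ & the cell (dyadic interval) of $\pmb{b}$.\\
$K, h, \omega, \rho, \eta$ & the parameters of the construction, see (\ref{eq:parameters}).\\
$L(F)$ & the average codeword length of $F$.\\
$\PREF^k_{F, i}, \bar{\PREF}^k_{F, i}(\pmb{b})$ & the sets of possible next $k$ bits, see Definition \ref{def:dec}.\\
$R_k(\mu)$ & the minimum redundancy with $k$ bits of delay.\\
$\TT, \TT^{\circ}$ & the parsing words and their proper prefixes.\\
$\UU_k$ & the non-empty unions of cells of length $2^{-k}$.\\
$\delta_t$ & the resolution of the source.\\
$\mm$ & the least probability of a source symbol.\\
$\nu$ & the Lebesgue measure.\\
$\sigma$ & the size of the source alphabet.\\
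\end{longtable}

\end{document}
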